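\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\partial}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Koszul Cohomology without Koszul Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a pro-$l$-group and $H=H^*(G,\F_l)$. The space $H^1$ and the
kernel of the product $H^1\ot H^1\rarrow H^2$ are the generators and
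relations of a quadratic algebra $A$, which comes with a homomorphism
$$
 \ph\colon A\rarrow H.
$$
For an absolute Galois group in characteristic other than $l$, the
bijectivity of $\ph$ is a part of the Bloch--Kato conjecture, now a theorem
of M.~Rost and V.~Voevodsky~\cite{Voe}. Motivated by that conjecture,
L.~Positselski and A.~Vishik~\cite{PV} found the following criterion. This
note gives a short elementary proof of it.

\begin{theorem}
If $A$ is Koszul and $\ph$ is surjective in degree~$2$ and injective in
degree~$3$, then $\ph$ is an isomorphism.
\end{theorem}

We prove the full statement of~\cite[Section~3.2]{PV}: the group is replaced
by any nilpotent coalgebra $C$ over a field, with no finiteness conditions,
and the conclusion includes an isomorphism of algebras
$H^*(C)\simeq H^*(\gr C)$.

The original proof studies the multiplicative spectral sequence from
$H^*(\gr C)$ to $H^*(C)$. To control it, one needs the cohomological
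description of cogenerators and corelations of a graded coalgebra, the
computation of diagonal cohomology, and the theorem that quadratic duality
preserves Koszulity, which is derived there from Backelin's distributivity
criterion. The categorical generalization~\cite[Theorem~8.4]{Pos1} extends
the same argument (see the outline in~\cite[Section~1]{Pos2}).
P.~Lee~\cite{Lee} obtained a related criterion, for an associated graded
algebra to be quadratic, by lifting syzygies.

Our proof needs neither the spectral sequence nor any of these three
auxiliary results. It consists of two inductions, both carried out in the
long exact cohomology sequences of the augmentation filtration. The first
identifies $A\ot\gr C$ with the minimal resolution of the trivial
$A$-module. The second deduces from the exactness of this complex that
$\ph$ is bijective. Since the complex depends only on $\gr C$, the second
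induction computes $H^*(\gr C)$ as well. The two inductions are in
section~3; sections~1 and~2 set up the notation and check the standard facts
they use.

The tools have earlier sources. E.~Green and R.~Mart\'\i nez-Villa~\cite{GM}
spliced the long exact sequences of the radical filtration into a resolution
over the Yoneda algebra, starting from a Koszul-type hypothesis on the ring
itself. Our complex $H\ot\gr C$ corresponds to the linear part of a minimal
resolution, as studied by J.~Herzog and S.~Iyengar~\cite{HI}. For
commutative Noetherian local rings, L.~\c Sega~\cite[Theorem~2.2]{Se}
expressed the exactness of the linear part as the vanishing of certain maps
on $\Tor$; the two diagram chases that give $\pi=0$ in section~3 are
counterparts of hers. The link between such vanishing and generation in
degree one is due to J.-E.~Roos (see~\cite[Section~5]{Se}), and the second
induction is patterned on E.~C.~Zeeman's comparison theorem~\cite{Ze}. What
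is added here is the observation that, in the situation of the Theorem, all
the exactness these chases require can be drawn step by step from the
resolution over~$A$.

\section{Cobar Construction}

\subsection{Cohomology with coefficients}
Let $C$ be an augmented coalgebra over a field $\kk$, that is, a
coassociative counital coalgebra with a chosen coalgebra map $\kk\rarrow C$.
Write $\Delta$ for the comultiplication and put $C^+=C/\kk$. For a left
comodule $M$ with coaction $\rho$, the spaces $H^i(C,M)=\Ext^i_C(\kk,M)$ are
computed by the cobar complex with terms $(C^+)^{\ot i}\ot M$ and
differential
\begin{multline*}
 d(c_1\ot\dots\ot c_i\ot m)=
 \sum_{j=1}^i(-1)^{j-1}c_1\ot\dots\ot\Delta(c_j)\ot\dots\ot c_i\ot m\\
 +(-1)^ic_1\ot\dots\ot c_i\ot\rho(m).
\end{multline*}
Concatenation of tensors makes $H=H^*(C)=H^*(C,\kk)$ an algebra. The space
$H^0(C,M)$ is the largest trivial subcomodule of $M$, and $H^*(C,V)=H\ot V$
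for a trivial comodule $V$. As $C$ is an injective comodule, $H^i(C,C)=0$
for $i>0$.

\subsection{The augmentation filtration}
Using the iterated comultiplication, set $N_{-1}=0$ and, for $p\ge0$,
$$
 N_p=\ker\bigl(C\to(C^+)^{\ot p+1}\bigr),\qquad
 M_p=C/N_{p-1},\qquad V_p=N_p/N_{p-1}.
$$
The subspaces $N_p$ increase because $\Delta$ descends to $C^+$. Directly
from the definitions, $V_0=\kk$ and $V_1=H^1$. We put $V_{-1}=0$.

\begin{definition}
The coalgebra $C$ is \emph{nilpotent} if it is the union of the~$N_p$.
We assume this from now on.
\end{definition}

\begin{example}
The locally constant functions $G\rarrow\F_l$ on a pro-$l$-group form a
nilpotent coalgebra, because $\F_l[G/U]$ has nilpotent augmentation ideal
for every open normal subgroup $U$. Up to sign, its cobar complex is the
complex of normalized continuous cochains, so $H=H^*(G,\F_l)$.
\end{example}

\begin{proposition}\label{filt}
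Each $M_p$ is a quotient comodule of $C$ with $H^0(C,M_p)=V_p$, and $\Delta$
makes $\gr C=\bigoplus_pV_p$ a graded coalgebra.
\end{proposition}

\begin{proof}
The map defining $N_p$ respects the left coaction on the first factor and
the right coaction on the last, so $N_p$ is a subcomodule on both sides. We
have
$$
 N_{a+b-1}=\ker(\Delta\colon C\to M_a\ot M_b),\qquad a,b\ge0.
$$
For $ab=0$ this follows from the previous sentence and the counit axiom. For
$ab>0$ it follows from coassociativity, as $M_a$ and $M_b$ embed in
$(C^+)^{\ot a}$ and $(C^+)^{\ot b}$. Taking $(a,b)=(1,p)$ gives
$H^0(C,M_p)=V_p$. Taking all pairs with $a+b=n+1$, and splitting the
filtration linearly, gives $\Delta(N_n)\subset\sum_{i+j=n}N_i\ot N_j$.
\end{proof}

\section{Koszul Complex}

\subsection{Long exact sequences}
The short exact sequences of comodules $0\to V_p\to M_p\to M_{p+1}\to0$
yield long exact sequences
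$$
 \cdots\overset{\delta}\rarrow H^i\ot V_p\overset{\iota}\rarrow H^i(C,M_p)
 \overset{\pi}\rarrow H^i(C,M_{p+1})
 \overset{\delta}\rarrow H^{i+1}\ot V_p\overset{\iota}\rarrow\cdots
$$
Here $\delta$ is $(-1)^i$ times the usual connecting map on $H^i$. Define
$$
 \dd=\delta\iota\colon H^i\ot V_p\rarrow H^{i+1}\ot V_{p-1}
$$
for $p\ge1$, and $\dd=0$ for $p=0$. Since $\iota\delta=0$, this is a
differential on $H\ot\gr C$.

\begin{proposition}\label{les}
These maps have the following properties.
\begin{enumerate}
\item[(a)] The sequence
 $0\rarrow V_{p+1}\overset{\dd}\rarrow H^1\ot V_p
 \overset{\iota}\rarrow H^1(C,M_p)$ is exact.
\item[(b)] The map $\delta\colon H^i(C,M_1)\rarrow H^{i+1}$ is bijective for
 $i\ge1$.
\item[(c)] Every class in $H^i(C,M_p)$ is killed by some power of $\pi$.
\item[(d)] If $\sum v'\ot v''$ is the component in $V_1\ot V_{p-1}$ of the
 coproduct of $v\in V_p$, then $\dd(h\ot v)=\sum hv'\ot v''$.
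\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $\iota$ is bijective in degree~$0$, and (b) because
$M_0=C$. For (c), note that a cochain is a finite sum of tensors and every
element of $M_p$ vanishes in $M_q$ for large~$q$. For (d), represent
$h\in H^i$ by a cocycle $z$ and $v$ by $c\in N_p$. In the cobar complex of
$M_{p-1}$ we have $d(z\ot c)=(-1)^iz\ot\Delta(c)$, and the image of
$\Delta(c)$ in $C^+\ot M_{p-1}$ is $\sum v'\ot v''$.
\end{proof}

\subsection{The quadratic part}
Let $R$ be the kernel of the product $H^1\ot H^1\rarrow H^2$, and let
$A=\bigoplus_iA^i$ be the quotient of the tensor algebra of $H^1$ by the
ideal generated by $R$. The natural homomorphism $\ph\colon A\rarrow H$ is
bijective in degrees $0$, $1$ and injective in degree~$2$.

\begin{definition}
The \emph{Koszul complex} $K(C)$ is the sequence of free left $A$-modules
$$
 \cdots\rarrow A\ot V_2\rarrow A\ot V_1\rarrow A\ot V_0,\qquad
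 \dd(a\ot v)=\sum av'\ot v''.
$$
\end{definition}

By Proposition~\ref{les}(d), the map
$\ph\ot\id\colon K(C)\rarrow H\ot\gr C$ commutes with $\dd$. As $\ph$ is
injective in degree~$2$, it follows that $\dd^2$ vanishes on the generators
$V_p$, so $K(C)$ is a complex. Parts (a), (b), and (d) of the same
proposition show that $R$ is the image of the coproduct
$V_2\rarrow V_1\ot V_1$. Hence \emph{the algebra $A$ and the complex $K(C)$
depend only on the graded coalgebra $\gr C$.}

Exactness will be transferred along $\ph\ot\id$ as follows.

\begin{lemma}
Suppose $\ph$ is surjective in degree $n$ and injective in degree $n+1$. If
$K(C)$ is exact at $A^n\ot V_p$, then $H\ot\gr C$ is exact at $H^n\ot V_p$.
\end{lemma}

\begin{proof}
A cycle in $H^n\ot V_p$ lifts to $A^n\ot V_p$ by surjectivity. The lift is a
cycle by injectivity, hence a boundary.
\end{proof}

\begin{definition}[S.~Priddy~\cite{Pr}]
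The algebra $A$ is \emph{Koszul} if, for every $p$, the space
$W_p=\Tor_p^A(\kk,\kk)$ is concentrated in internal degree~$p$.
\end{definition}

The minimal graded free resolution of $\kk$ is obtained by covering each
successive kernel $Z$ by $A\ot(Z/A^{>0}Z)$; this needs no finiteness
assumptions. Its differential vanishes after applying $\kk\ot_A-$, so it has
the form
$$
 P\colon\qquad\cdots\rarrow A\ot W_2\rarrow A\ot W_1\rarrow A\ot W_0.
$$
When $A$ is Koszul, the differential of $P$ takes $A^i\ot W_p$ into
$A^{i+1}\ot W_{p-1}$. Nothing else about Koszul algebras will be used.

\section{Quadraticity of Cohomology}

\subsection{Two inductions}
The first induction runs along the filtration, and the second along the
cohomological degree.

\begin{proposition}\label{first}
If $A$ is Koszul and $\ph$ is surjective in degree~$2$ and injective in
degree~$3$, then $K(C)$ is a resolution of\/ $\kk$.
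\end{proposition}

\begin{proof}
We prove two statements together by induction on $p\ge1$:
\begin{enumerate}
\item[(i)] $W_q$ can be identified with $V_q$ for $q\le p$ so that the
 differentials of $P$ and $K(C)$ agree;
\item[(ii)] the map $\delta\colon H^1(C,M_p)\rarrow H^2\ot V_{p-1}$ is
 injective.
\end{enumerate}
For $p=1$, we have $W_0=\kk=V_0$, the differential of $P$ identifies $W_1$
with $A^1=V_1$, and (ii) is Proposition~\ref{les}(b).

Assume both statements for $p$. By the exactness of $P$, and by
Proposition~\ref{les}(a) combined with (ii), the rows
\begin{align*}
 0\rarrow W_{p+1}&\rarrow A^1\ot V_p\overset{\dd}\rarrow A^2\ot V_{p-1},\\
 0\rarrow V_{p+1}&\rarrow H^1\ot V_p\overset{\dd}\rarrow H^2\ot V_{p-1}
\end{align*}
are exact. Their right-hand maps coincide via $\ph$, so the identification
(i) extends to $p+1$.

Now let $y\in H^1(C,M_p)$. The element $\delta y\in H^2\ot V_{p-1}$ is a
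cycle, since $\iota\delta=0$. By (i), the complex $K(C)$ is exact at
$A^2\ot V_{p-1}$, so the Lemma with $n=2$ gives
$\delta y=\dd x=\delta\iota x$ for some $x\in H^1\ot V_p$. By (ii),
$y=\iota x$, and therefore $\pi y=0$. Thus $\pi$ vanishes on $H^1(C,M_p)$,
which is (ii) for $p+1$.

The identifications extend one another, so $K(C)\simeq P$.
\end{proof}

\begin{proposition}\label{second}
For any nilpotent coalgebra $C$ such that $K(C)$ is a resolution of\/ $\kk$,
the map $\ph\colon A\rarrow H$ is an isomorphism.
\end{proposition}

\begin{proof}
We show by induction on $n\ge1$ that $\ph$ is bijective in degree $n$ and
injective in degree $n+1$. For $n=1$ this holds by construction. Assume it
for $n$. By the Lemma, $H\ot\gr C$ is exact at $H^n\ot V_p$ for every~$p$.

We claim that $\pi$ vanishes on $H^n(C,M_p)$ for every $p$. Otherwise, take
a class $u$ with $\pi u\ne0$, and let $y$ be the last nonzero term of the
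sequence $\pi u$, $\pi^2u$,~\dots; it exists by Proposition~\ref{les}(c).
Since $\pi y=0$, we can write $y=\iota x$. Since $y\in\im\pi$, we have
$\dd x=\delta y=0$. Hence $x=\dd x'$ for some $x'$, and
$y=\iota\delta\iota x'=0$, a contradiction.

So all the maps $\iota$ are surjective in degree $n$, and inside
$H^{n+1}\ot V_p$ we have
\begin{equation}\label{key}
 \dd(H^n\ot V_{p+1})=\im\delta=\ker\iota. \tag{$*$}
\end{equation}
For $p=0$, the map $\iota$ takes values in $H^{n+1}(C,C)=0$, so \eqref{key}
reads $H^n\cdot H^1=H^{n+1}$. Thus $\ph$ is surjective, hence bijective, in
degree $n+1$.

For $p=1$, we have $\ker\iota=\ker\dd$ by Proposition~\ref{les}(b), so
\eqref{key} says that
$$
 H^n\ot V_2\rarrow H^{n+1}\ot V_1\rarrow H^{n+2}
$$
is exact. Let $a\in A^{n+2}$ satisfy $\ph(a)=0$, and write $a=\dd x$ with
$x\in A^{n+1}\ot V_1$. The image of $x$ in $H^{n+1}\ot V_1$ is a cycle,
hence a boundary. As $\ph$ is bijective in degrees $n$ and $n+1$, the
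element $x$ is itself a boundary, and $a=0$. Thus $\ph$ is injective in
degree $n+2$.
\end{proof}

\subsection{Main theorem}
It remains to put the two propositions together.

\begin{theorem}[Positselski--Vishik]
Let $C$ be a nilpotent coalgebra over a field, $H=H^*(C)$, and $A$ the
quadratic part of $H$. Suppose that
\begin{enumerate}
\item $H^2=H^1\cdot H^1$;
\item every cubic relation between elements of $H^1$ follows from the
 quadratic ones;
\item $A$ is Koszul.
\end{enumerate}
Then $\ph\colon A\rarrow H$ is an isomorphism, so $H$ is quadratic and
Koszul. Moreover, the graded algebras $H^*(C)$ and $H^*(\gr C)$ are
isomorphic.
\end{theorem}

\begin{proof}
Conditions (1) and (2) say that $\ph$ is surjective in degree~$2$ and
injective in degree~$3$. By Proposition~\ref{first}, $K(C)$ is a resolution
of $\kk$, and by Proposition~\ref{second}, $\ph$ is an isomorphism.

Put $D=\gr C$. The map $D\rarrow(D^+)^{\ot p+1}$ preserves the grading and
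kills $V_n$ for $n\le p$. It is injective on $V_n$ for $n>p$, because its
component $V_n\rarrow V_1^{\ot p}\ot V_{n-p}$ is a composition of maps
$\id\ot\dd$, which are injective by Proposition~\ref{les}(a). So the
augmentation filtration of $D$ is the filtration by degree. Hence $D$ is
nilpotent and $\gr D=\gr C$. By section~2.2, the quadratic part of $H^*(D)$
is $A$, and $K(D)=K(C)$. Proposition~\ref{second} applied to $D$ now gives
an isomorphism of graded algebras $A\simeq H^*(D)$.
\end{proof}

The statement for pro-$l$-groups in the Introduction is the case of the
coalgebra in the Example.

\begin{remark}
The proof also shows how much Koszulity each degree requires. For any
quadratic algebra $A$, the rules $W_0=\kk$, $W_1=A^1$, and
$W_{p+1}=\ker(A^1\ot W_p\to A^2\ot W_{p-1})$ define a complex $P$, which is
exact at the terms $A^1\ot W_p$ by construction. Beyond this, the
identification $K(C)\simeq P$ used exactness only at the terms $A^2\ot W_p$,
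and step $n$ of the second induction used it only at the terms $A^n\ot W_p$.
So let $m\ge2$, assume (1) and (2), and replace (3) by the exactness of $P$
at $A^i\ot W_p$ for $2\le i\le m$ and all~$p$. Then $\ph$ is bijective up to
degree $m+1$ and injective in degree $m+2$.
\end{remark}

\end{document}
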